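\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\de}{\mathrm{d}}
\newcommand{\Ln}{\mathcal{L}_N}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\bar{\mathcal{A}}}

\begin{document}
\title{A short proof of the diffusion limit for opinion dynamics with Lotka-Volterra type interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the opinion model of Aleandri and Minelli, in which a cooperative family of voters interacts with a competitive one. The mean field limit moves along the level curves of a Hamiltonian $H$. Their main theorem states that, over times of the order of the population size, the value of $H$ at the microscopic state converges to a one dimensional diffusion. We give a short, self-contained proof under the same hypotheses. One explicit corrector replaces the averaging principle, and one nonnegative martingale controls both ends of the interval at which the process is stopped. We also restore a factor $1/2$ that is missing from the drift in the original statement.
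\end{abstract}

\section{Introduction}

Large populations of randomly interacting individuals can oscillate collectively even though no individual has a rhythm of its own. When the mean field equation has a continuum of closed orbits, the law of large numbers describes this motion only for a while. The noise due to the finite size of the population slowly moves the system from one orbit to another, and one looks for an autonomous description of this slow motion.

Aleandri and Minelli \cite{AM} obtained such a description for a population of $N$ voters divided into two families. Each voter copies opinions within her own family, at a rate modulated by the popularity of the opinion in the other family. If one family follows the other while the second opposes the first, the mean field orbits are the level curves of a function $H$. Theorem 4.1 of \cite{AM} says that, when time is sped up by a factor $N$, the microscopic value of $H$, stopped on leaving an interval $(-1/\epsilon,0)$, converges to a diffusion whose coefficients are averages over the orbits.

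The proof in \cite{AM} builds on work of Dai Pra and Tovazzi \cite{DT}. It cuts time into single revolutions and compares the random angle with a deterministic one during each of them. The end points of the interval are then handled by asymptotic estimates of the coefficients and by several nested stopping times. Barr\'e, Fernandez and Panel \cite{BFP} later treated a cyclic model with three states, up to the boundary where the period diverges. They too compare the process with the flow on short time blocks.

In this paper we prove the theorem of \cite{AM} without comparing any trajectories. The argument rests on three observations.

First, the mean field equation with the actual proportions $N_k/N$ of the two families has its own Hamiltonian $H_N$. On functions of $H_N$, the term of order $N$ in the generator vanishes exactly. The remaining dependence on the angle is removed by adding a corrector $u/N$, where $u$ is an integral along the orbit.

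Second, the averaged generator is in divergence form. This gives its scale function $p$ explicitly, and shows at once that $p$ is infinite at the centre of the orbits.

Third, if the averaged generator of a test function vanishes outside the interval, the stopping time drops out of the martingale problem. Truncations of $p$ are test functions of this kind. Every limit point is therefore mapped by $p$ to a nonnegative local martingale, which cannot reach $+\infty$ and cannot leave $0$. This settles both end points, and no convergence of exit times is needed.

The general techniques are classical. Perturbed test functions go back to Kurtz \cite{Kurtz} and to Papanicolaou, Stroock and Varadhan \cite{PSV}, and the scheme of tightness followed by identification is that of \cite{SV}. The divergence form and the inaccessibility of the centre are familiar from the Freidlin-Wentzell theory of perturbed Hamiltonian systems \cite[Ch.~8]{FW}; a similar form appears in \cite{BFP}. Encoding absorption in the domain of a generator is due to Feller (see \cite[Ch.~8]{EK}). The density in \eqref{jac} below is the analogue of the density $1/(xy)$ used by Ma and Qian \cite{MQ} for the classical Lotka-Volterra system. Our contribution is to combine these ideas into a short proof for this model. No result of \cite{AM} is used.

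The statement needs one correction: the drift of the limit is one half of the one printed in \cite{AM}. We explain this in Remark \ref{r:half} and confirm it by an exact computation in the linear case. All references to \cite{AM} are to its arXiv text, which we have not compared with the journal version.

\section{The model and its mean field approximation}

\paragraph{Microscopic system:}
Let $\phi_1,\phi_2$ be positive functions of class $\mathcal C^2$ on $[0,1]$ with
\[
\phi_1'>0>\phi_2'.
\]
Up to the labelling of the families, this is the assumption $\phi_1'\phi_2'<0$ of \cite[Section 4]{AM}. The families have sizes $N_1$ and $N_2=N-N_1$, and we assume only that
\[
r_k^N:=N_k/N\longrightarrow r_k\in(0,1),\qquad k=1,2.
\]
This holds for almost every realization of the quenched disorder of \cite{AM}.

Let $m_k$ be the fraction of family $k$ holding opinion $1$, and put $k'=3-k$. A member of family $k$ switches from $0$ to $1$ at rate $r^N_k m_k\,\phi_k(r^N_{k'}m_{k'})$, and from $1$ to $0$ at rate $r^N_k(1-m_k)\,\phi_k(r^N_{k'}(1-m_{k'}))$. We use the notation
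\[
x=m_1-\tfrac12,\qquad y=m_2-\tfrac12,\qquad w(z)=\tfrac14-z^2,\qquad Q=(-\tfrac12,\tfrac12)^2,
\]
and we denote by $\bm Z^N(t)$ the value of $(x,y)$ at time $Nt$. Then $\bm Z^N$ is a Markov chain on a finite subset of $\bar Q$, with generator
\begin{equation}\label{gen}
\begin{split}
\Ln g(x,y)={}&\sum_\pm N_1^2\,w(x)\,\phi_1\big(r_2^N(\tfrac12\pm y)\big)\Big[g\big(x\pm\tfrac1{N_1},y\big)-g(x,y)\Big]\\
+{}&\sum_\pm N_2^2\,w(y)\,\phi_2\big(r_1^N(\tfrac12\pm x)\big)\Big[g\big(x,y\pm\tfrac1{N_2}\big)-g(x,y)\Big].
\end{split}
\end{equation}

\paragraph{Macroscopic system:}
For $|z|\le\frac12$ set
\begin{align*}
\psi_k(z)&=\phi_k\big(r_{k'}(\tfrac12+z)\big)-\phi_k\big(r_{k'}(\tfrac12-z)\big),\\
\psi_k^+(z)&=\phi_k\big(r_{k'}(\tfrac12+z)\big)+\phi_k\big(r_{k'}(\tfrac12-z)\big).
\end{align*}
The mean field flow and the noise around it are described by the operators
\begin{align*}
\cV&=r_1w(x)\psi_1(y)\,\partial_x+r_2w(y)\psi_2(x)\,\partial_y,\\
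\cS&=w(x)\psi_1^+(y)\,\partial_x^2+w(y)\psi_2^+(x)\,\partial_y^2 .
\end{align*}
The Hamiltonian is the $\mathcal C^3$ function on $Q$ given by
\[
H(x,y)=\int_0^x\frac{\psi_2(z)}{r_1w(z)}\,\de z-\int_0^y\frac{\psi_1(z)}{r_2w(z)}\,\de z .
\]
Writing subscripts for partial derivatives, we have
\begin{equation}\label{ham}
\cV=r_1r_2\,w(x)w(y)\,(H_x\partial_y-H_y\partial_x),\qquad\text{so that}\quad \cV H=0 .
\end{equation}
By the mean value theorem there are constants $0<c<C$ such that
\begin{equation}\label{mvt}
c\le\frac{\psi_1(z)}{z}\le C,\qquad c\le-\frac{\psi_2(z)}{z}\le C\qquad(0<|z|\le\tfrac12).
\end{equation}
Hence $H\le-c(x^2+y^2)$, and $H$ decreases strictly along each ray from the origin, starting from $H(0,0)=0$. Moreover $H$ tends to $-\infty$ at $\partial Q$, where we set $H=-\infty$. In particular the sets $\{H\ge h\}$ are compact subsets of $Q$.

Let $\cV_N$ and $H_N$ be defined like $\cV$ and $H$, with $r_k^N$ in place of $r_k$ everywhere, including inside $\psi_1$ and $\psi_2$. Then $H_N\le0$ and $\cV_NH_N=0$. Also $H_N\to H$, together with the derivatives of order one and two, uniformly on compact subsets of $Q$.

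In identities between functions, $o(1)$ denotes a term that tends to $0$ as $N\to\infty$, uniformly over the states of the chain in any fixed compact subset of $Q$.

\begin{lemma}\label{l:taylor}
For $f\in\mathcal C^2((-\infty,0])$ and $u\in\mathcal C^1(Q)$,
\[
\Ln(f\circ H_N)=\tfrac12\,\cS(f\circ H)+o(1),\qquad \tfrac1N\,\Ln u=\cV u+o(1).
\]
\end{lemma}

\begin{proof}
Put $g_N=f\circ H_N$ and $g=f\circ H$. The second derivatives of $g_N$ converge locally uniformly to those of $g$, so Taylor's formula gives
\[
N_1^2\Big[g_N\big(x\pm\tfrac1{N_1},y\big)-g_N(x,y)\Big]=\pm N_1\,\partial_xg_N+\tfrac12\,\partial_x^2g+o(1),
\]
and similarly in $y$. Substituting in \eqref{gen} yields $\Ln g_N=N\cV_Ng_N+\frac12\cS g+o(1)$, and $\cV_Ng_N=0$. The first order formula gives in the same way $\frac1N\Ln u=\cV_Nu+o(1)=\cV u+o(1)$.
\end{proof}

\section{Fluctuations between the periodic orbits}

\subsection{A change of variables}

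Let $\Theta\in\mathbb R/2\pi\mathbb Z$ be the polar angle of $(x,y)\in Q\setminus\{0\}$, and let
\[
F:=-\cV\Theta=\frac{r_1w(x)\,y\psi_1(y)-r_2w(y)\,x\psi_2(x)}{x^2+y^2}.
\]
By \eqref{mvt}, $F$ is bounded below by a positive constant on each set $\{h\le H<0\}$.

Since $H$ is strictly monotone along rays, the map $(H,\Theta)$ is a bijection from $Q\setminus\{0\}$ onto $(-\infty,0)\times\mathbb R/2\pi\mathbb Z$. By \eqref{ham} its Jacobian equals $-F/(r_1r_2w(x)w(y))$, which does not vanish, so the map is a $\mathcal C^3$ diffeomorphism. We use the same symbol for a function of $(x,y)$ and for its expression in the new coordinates $(h,\theta)$. Thus
\begin{equation}\label{jac}
\cV=-F\,\partial_\theta,\qquad \frac{\de h\,\de\theta}{F}=\frac{\de x\,\de y}{r_1r_2\,w(x)w(y)} .
\end{equation}
The period of the orbit $\{H=h\}$ and the average of a function $g$ over this orbit are
\[
\cT(h)=\int_0^{2\pi}\frac{\de\theta}{F(h,\theta)},\qquad
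\bar g(h)=\frac1{\cT(h)}\int_0^{2\pi}\frac{g(h,\theta)}{F(h,\theta)}\,\de\theta .
\]

The chain rule gives $\cS(f\circ H)=a^H f'(H)+a^{HH}f''(H)$, where
\begin{equation}\label{coeff}
a^H=\cS H,\qquad
a^{HH}=\frac{\psi_1^+(y)\,\psi_2(x)^2}{r_1^2\,w(x)}+\frac{\psi_2^+(x)\,\psi_1(y)^2}{r_2^2\,w(y)} .
\end{equation}
These are the coefficients with the same names in \cite{AM}. Both are $\mathcal C^1$, and $a^{HH}>0$ away from the origin. Hence $\bar a^H$ and $\bar a^{HH}$ are $\mathcal C^1$ on $(-\infty,0)$, and $\bar a^{HH}>0$. The average of $\frac12\cS(f\circ H)$ is
\[
\bA f:=\tfrac12\big(\bar a^Hf'+\bar a^{HH}f''\big).
\]

\subsection{Main result}

Fix $\epsilon>0$ and put $\ell=-1/\epsilon$ and $I=(\ell,0)$. The operator $\bA$ is the generator associated with the equation
\begin{equation}\label{sde}
\de\bm H(t)=\tfrac12\,\bar a^H(\bm H(t))\,\de t+\sqrt{\bar a^{HH}(\bm H(t))}\,\de B(t),
\end{equation}
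where $B$ is a Brownian motion. The coefficients are locally Lipschitz on $(-\infty,0)$. By It\^o's existence and uniqueness theorem \cite[Section 5.2]{KS}, applied on compact subintervals, \eqref{sde} has a solution up to its exit time $\tau$ from $I$. The law of the stopped solution is determined by the law of $\bm H(0)$.

Let $\tilde{\bm H}^N(t)=H(\bm Z^N(t))$, which is written $\bm H^N(Nt)$ in \cite{AM}, and let $\tau^N$ be the exit time of $\tilde{\bm H}^N$ from $I$.

\begin{theorem}\label{main}
Suppose that the law of $\tilde{\bm H}^N(0)$ converges weakly to a probability measure $\nu$ with $\nu(I)=1$, and let $\bm H$ solve \eqref{sde} with initial law $\nu$. Then, for every $T>0$, the processes $\{\tilde{\bm H}^N(t\wedge\tau^N)\}_{t\in[0,T]}$ converge weakly in the Skorohod space $\mathcal D([0,T],\mathbb R)$ to $\{\bm H(t\wedge\tau)\}_{t\in[0,T]}$.
\end{theorem}

The proof is given in subsection \ref{s:proof}. It uses Propositions \ref{p:scale} and \ref{p:corr} below.

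\begin{remark}\label{r:half}
This is Theorem 4.1 of \cite{AM}, with the initial condition made explicit and with the drift $\frac12\bar a^H$ in place of $\bar a^H$. The factor $\frac12$ is the coefficient of the second order term in Taylor's formula, and it is omitted from the expansion in the proof of \cite[Proposition 4.1]{AM}. It cannot be dropped: $H_{xx}$ and $H_{yy}$ are negative, so $\bar a^H<0$ and the two equations define different laws.

That expansion also discards the term $N\cV_NH$ of $\Ln H$. In general this term has size $N|r_1^N-r_1|$, which is of order $\sqrt N$ for randomly drawn families. Working with $H_N$ avoids it, with no assumption on the speed at which $r_1^N$ converges.
\end{remark}

\paragraph{The limit process.}
All that we need to know about $\bA$ is contained in the function
\[
p(h)=\int_\ell^h\frac{\de z}{\cT(z)\,\bar a^{HH}(z)},\qquad h<0 .
\]

\begin{prop}\label{p:scale}
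We have $(\cT\bar a^{HH})'=\cT\bar a^H$, that is,
\[
\bA f=\frac1{2\cT}\big(\cT\bar a^{HH}f'\big)'.
\]
The function $p$ is $\mathcal C^3$ and strictly increasing, and it satisfies
\[
\bA p=0,\qquad p(\ell)=0,\qquad \lim_{h\uparrow0}p(h)=+\infty .
\]
\end{prop}

\begin{proof}
Take $\chi\in\mathcal C_c^\infty((-\infty,0))$, and let $f(h)=\int_{-\infty}^h\chi(z)\,\de z$. The function $g=f\circ H$ has compact support in $Q$, and
\[
\frac{\cS g}{w(x)w(y)}=\partial_x\Big(\frac{\psi_1^+(y)}{w(y)}\,g_x\Big)+\partial_y\Big(\frac{\psi_2^+(x)}{w(x)}\,g_y\Big).
\]
So the left hand side has integral zero over $Q$. By \eqref{jac}, this means that
\[
\int_{-\infty}^0\big(\cT\bar a^H\chi+\cT\bar a^{HH}\chi'\big)\,\de h=0 .
\]
As $\chi$ is arbitrary, $(\cT\bar a^{HH})'=\cT\bar a^H$. It follows that $\cT\bar a^{HH}$ is $\mathcal C^2$, that $p$ is $\mathcal C^3$, and that $\bA p=0$.

On $\{\ell\le H<0\}$ the function $1/F$ is bounded. On the same set, \eqref{mvt} and \eqref{coeff} show that $a^{HH}$ is at most a constant times $x^2+y^2$, hence at most a constant times $|H|$. Therefore, for some constant $C_1$,
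\[
\cT(h)\,\bar a^{HH}(h)=\int_0^{2\pi}\frac{a^{HH}}{F}\,\de\theta\le C_1|h|\qquad(\ell\le h<0),
\]
and the integral defining $p$ diverges at $0$.
\end{proof}

\paragraph{The linear case.}
The factor $\frac12$ can be checked without any limit. Let $\phi_1(z)=b_1+az$ and $\phi_2(z)=b_2-az$, and let $q=w(x)w(y)$, so that $H=a\ln(16q)$. Since $w(z\pm\delta)-w(z)=\mp2z\delta-\delta^2$ and $N_1r_2^N=N_2r_1^N$, formula \eqref{gen} gives exactly
\[
\Ln q=-\big[a(r_2^N-r_1^N)+2(b_1+b_2)\big]\,q .
\]
The limiting drift of $q$ is thus $-[a(r_2-r_1)+2(b_1+b_2)]\,q=\frac12\cS q$, in agreement with \eqref{sde}. The drift given for the same variable in \cite[Section 4.2]{AM} is twice this.

\subsection{Averaging by a corrector}

If $f$ is constant near $0$, we extend $\bA f$ continuously by $\bA f(0)=0$.

\begin{prop}\label{p:corr}
Let $f\in\mathcal C^3((-\infty,0])$ be constant near $0$. There are functions $f_N$ on $Q$ such that
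\[
f_N=f\circ H+o(1),\qquad \Ln f_N=(\bA f)\circ H+o(1).
\]
\end{prop}

\begin{proof}
The function $g=\frac12\cS(f\circ H)-(\bA f)\circ H$ is $\mathcal C^1$, vanishes near the origin, and has average $\bar g=0$. Consequently
\[
u(h,\theta)=\int_0^\theta\frac{g(h,\theta')}{F(h,\theta')}\,\de\theta'
\]
is $2\pi$-periodic in $\theta$ and vanishes for $h$ near $0$. It thus defines a function $u\in\mathcal C^1(Q)$, and $\cV u=-g$ by \eqref{jac}. Set $f_N=f\circ H_N+u/N$. By Lemma \ref{l:taylor},
\[
\Ln f_N=\tfrac12\cS(f\circ H)-g+o(1)=(\bA f)\circ H+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

We work on the time interval $[0,\infty)$. The limit will be continuous, so convergence on $[0,T]$ follows. After conditioning on an initial event whose probability tends to one, we may assume that $\tilde{\bm H}^N(0)\in I$. Write
\[
\bm X^N(t)=\tilde{\bm H}^N(t\wedge\tau^N).
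\]
Before time $\tau^N$ the chain lies in the compact set $\{H\ge\ell\}$, and its jumps have size $O(1/N)$. So for large $N$ the stopped chain stays in the compact set $K=\{H\ge\ell-1\}$, the jumps of $\bm X^N$ are $O(1/N)$, and $\ell-O(1/N)\le\bm X^N\le0$. By Dynkin's formula, for every function $g$ on $Q$,
\begin{equation}\label{dynkin}
g\big(\bm Z^N(t\wedge\tau^N)\big)-\int_0^{t\wedge\tau^N}\Ln g\big(\bm Z^N(s)\big)\,\de s\quad\text{is a martingale.}
\end{equation}

\paragraph{Tightness.}
We use Aldous' criterion \cite{Aldous}: a uniformly bounded sequence of real c\`adl\`ag processes $\bm Y^N$ is tight if $\bm Y^N(\sigma_N+\delta_N)-\bm Y^N(\sigma_N)\to0$ in probability whenever the $\sigma_N$ are uniformly bounded stopping times and $\delta_N\downarrow0$.

Take $\bm Y^N(t)=H_N(\bm Z^N(t\wedge\tau^N))$. By Lemma \ref{l:taylor}, $\Ln H_N$ and $\Ln(H_N^2)$ are bounded on $K$, uniformly for large $N$. Apply \eqref{dynkin} to $H_N$ and to $H_N^2$, and use the identity $(b-a)^2=(b^2-a^2)-2a(b-a)$. For every bounded stopping time $\sigma$, optional stopping gives
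\[
E\Big[\big(\bm Y^N(\sigma+\delta)-\bm Y^N(\sigma)\big)^2\Big]\le C_2\,\delta ,
\]
with $C_2$ independent of $N$, $\sigma$ and $\delta$. So $\{\bm Y^N\}$ is tight. So is $\{\bm X^N\}$, because $|\bm X^N-\bm Y^N|\le\sup_K|H-H_N|\to0$.

Let $\bm X$ be the weak limit of a subsequence of $\{\bm X^N\}$. It takes values in $[\ell,0]$ and has initial law $\nu$. It is continuous, since the maximal jump of $\bm X^N$ tends to zero \cite[Ch.~3, Theorem 10.2]{EK}. It remains to show that $\bm X$ has the law of $\bm H(\cdot\wedge\tau)$.

\paragraph{The martingale problem.}
Call $f\in\mathcal C^3((-\infty,0])$ \emph{admissible} if it is constant near $0$ and $\bA f=0$ outside $I$. For a path $\omega$ put
\[
M^f_t(\omega)=f(\omega(t))-\int_0^t\bA f(\omega(s))\,\de s .
\]
We claim that $M^f(\bm X)$ is a martingale for every admissible $f$.

Apply \eqref{dynkin} to the functions $f_N$ of Proposition \ref{p:corr}. For each $t$, the resulting martingale differs from
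\[
f(\bm X^N(t))-\int_0^{t\wedge\tau^N}\bA f(\bm X^N(s))\,\de s
\]
by an error that tends to $0$ uniformly over all paths. The last expression is equal to $M^f_t(\bm X^N)$, because after time $\tau^N$ the process $\bm X^N$ is outside $I$, where $\bA f$ vanishes. Hence, for $s_1\le\dots\le s_m\le s<t$ and $G$ bounded and continuous on $\mathbb R^m$,
\[
E\Big[\big(M^f_t(\bm X^N)-M^f_s(\bm X^N)\big)\,G\big(\bm X^N(s_1),\dots,\bm X^N(s_m)\big)\Big]\longrightarrow0 .
\]
The functional inside the expectation is bounded on paths with values in $[\ell-1,0]$, and it is continuous at every continuous path. So the same expectation for $\bm X$ is zero, which proves the claim.

\paragraph{The end points.}
Fix $h_0\in I$ with $\nu((\ell,h_0])>0$, and condition on $\{\bm X(0)\le h_0\}$. As $h_0\uparrow0$ these events exhaust the probability space, up to a null set. For $n>1/|h_0|$ let
\[
\sigma_n=\inf\{t\ge0:\bm X(t)\ge-1/n\}.
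\]
Choose a $\mathcal C^3$ function that equals $p$ on $(-\infty,-1/n]$ and is constant near $0$. It is admissible, because $\bA p=0$. Therefore $p(\bm X(t\wedge\sigma_n))$ is a bounded, nonnegative, continuous martingale. In particular
\[
p(-1/n)\,P(\sigma_n\le t)\le p(h_0)\qquad\text{for all }t.
\]
Since $p(-1/n)\to\infty$, we get $\sigma_n\uparrow\infty$ a.s., so \emph{$\bm X$ never reaches $0$}. A nonnegative martingale stays at zero once it gets there, and $p$ vanishes only at $\ell$. So \emph{$\bm X$ stays at $\ell$ once it reaches $\ell$}. If $\zeta$ denotes the exit time of $\bm X$ from $I$, we have shown that $\bm X=\bm X(\cdot\wedge\zeta)$.

\paragraph{Identification of the limit.}
Every $\mathcal C^3$ function with compact support in $I$ is admissible. Take two such functions that coincide with $h$ and with $h^2$ on a compact subinterval of $I$, and let the subinterval increase to $I$. This shows, in the usual way, that
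\[
\bm M(t)=\bm X(t)-\bm X(0)-\tfrac12\int_0^{t\wedge\zeta}\bar a^H(\bm X(s))\,\de s
\]
is a continuous local martingale with quadratic variation $\int_0^{t\wedge\zeta}\bar a^{HH}(\bm X(s))\,\de s$. The passage to the limit is justified by bounded convergence, since the coefficients are bounded on each interval $[\ell,-1/n]$ and $\sigma_n\uparrow\infty$.

Enlarge the probability space with an independent Brownian motion $W$. By L\'evy's characterization,
\[
B(t)=\int_0^{t\wedge\zeta}\frac{\de\bm M(s)}{\sqrt{\bar a^{HH}(\bm X(s))}}+W(t)-W(t\wedge\zeta)
\]
is a Brownian motion, and $\bm X$ solves \eqref{sde} with this $B$ up to time $\zeta$. By uniqueness, $\bm X=\bm X(\cdot\wedge\zeta)$ has the law of $\bm H(\cdot\wedge\tau)$. All limit points of the tight sequence $\{\bm X^N\}$ thus have the same law, and the theorem is proved. \qed

\begin{remark}
As in \cite[Proposition 4.2]{AM}, the limit process leaves $I$ almost surely, and does so at $\ell$. Indeed, the nonnegative local martingale $p(\bm H(\cdot\wedge\tau))$ converges a.s., so its total quadratic variation $\int_0^\tau(\cT^2\bar a^{HH})(\bm H(s))^{-1}\,\de s$ is finite. The function $\cT^2\bar a^{HH}$ is bounded on $I$ by the estimates in the proof of Proposition \ref{p:scale}. Hence $\tau<\infty$, and we have seen that $0$ is never reached.
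\end{remark}

\end{document}
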